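\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\labelenumi}{(\roman{enumi})}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large \bf An elementary approach to non-minimal quasi-stationary distributions for one-dimensional diffusions}
\end{center}
\begin{center}
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Yamato reduced convergence to a quasi-stationary distribution to a ratio limit for the lifetime, under a hypothesis called first hitting uniqueness, and applied the reduction to Kummer diffusions with negative drifts. We give elementary proofs of both theorems. The reduction follows from the Green formula and the weak law of large numbers, and it holds without the hypothesis. The application follows from a single formula for the hitting density, with no spectral expansions or special functions.
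\end{abstract}

\section{Introduction}

Let $X$ be a regular $\frac{d}{dm}\frac{d}{ds}$-diffusion on $[0,b)$ $(0<b\le\infty)$ which is never killed, never reaches $b$, and is stopped at its hitting time $T_0$ of $0$. For $\mu$ in the set $\cP(0,b)$ of probability measures on $(0,b)$, put
\[
\mu_t(dx):=\bP_\mu[X_t\in dx\mid T_0>t]\quad(t\ge0).
\]
If $\mu_t=\mu$ for all $t$, then $\mu$ is a \emph{quasi-stationary distribution}. The candidates are the measures
\[
\nu_\lambda(dx):=\lambda\psi_{-\lambda}(x)\,dm(x)\quad(\lambda>0),
\]
where $\psi=\psi_{-\lambda}$ solves $\frac{d}{dm}\frac{d}{ds}\psi=-\lambda\psi$ with $\psi(0+)=0$ and $\frac{d\psi}{ds}(0+)=1$. We write $\lambda_0$ for the \emph{spectral bottom}, the infimum of the $L^2(dm)$-spectrum of $-\frac{d}{dm}\frac{d}{ds}$ with Dirichlet condition at $0$. A quasi-stationary distribution $\nu_\lambda$ with $\lambda<\lambda_0$ is called \emph{non-minimal}. The problem is to decide for which $\mu$ we have $\mu_t\to\nu_\lambda$. Convergence of probability measures always means weak convergence.

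Yamato \cite{Y1} proved two main theorems on this problem, and we reprove both. The first reduces it to the tail of $T_0$.

\begin{Thm}\label{thm:general}
Suppose $\bP_x[T_0<\infty]=1$ for $0<x<b$. For $\mu\in\cP(0,b)$ and $\lambda>0$, the following conditions are equivalent:
\begin{enumerate}
\item $\bP_\mu[T_0>t+u]/\bP_\mu[T_0>t]\to\e^{-\lambda u}$ as $t\to\infty$, for every $u>0$.
\item $\bP_{\mu_t}[T_0\in du]\to\lambda\e^{-\lambda u}du$ as $t\to\infty$.
\item $\nu_\lambda$ is a probability measure, and $\mu_t\to\nu_\lambda$ as $t\to\infty$.
\end{enumerate}
When they hold, $\nu_\lambda$ is quasi-stationary and $\bP_{\nu_\lambda}[T_0>t]=\e^{-\lambda t}$.
\end{Thm}

\begin{Rem}
In \cite[Theorem 1.1]{Y1} it is assumed that $T_0$ is exponential with rate $\lambda$ under some $\nu\in\cP(0,b)$, and that no two initial distributions give the same exponential law (\emph{first hitting uniqueness}). The limit in (iii) is then $\nu$. That statement is contained in Theorem \ref{thm:general}. Indeed, the existence of $\nu$ forces certain absorption, by \eqref{eq:escape} below. Since $\mu=\nu$ satisfies (i), the measure $\nu_\lambda$ is a probability giving the same law to $T_0$, and uniqueness yields $\nu=\nu_\lambda$. An atom of $\mu$ at $0$, which is allowed in \cite{Y1}, affects none of the conditions.
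\end{Rem}

The second theorem concerns a concrete family. For $\alpha>0$ and $\beta\in\bR$, let $Y^{(0)}$ be the diffusion on $[0,\infty)$, stopped at $0$, with generator
\[
\cL^{(0)}=x\frac{d^2}{dx^2}+(1-\alpha-\beta x)\frac{d}{dx}.
\]
For $\gamma\ge0$, let $g_\gamma(x)=\bE^{(0)}_x[\e^{-\gamma T_0}]$. The \emph{Kummer diffusion with a negative drift} $Y^{(\gamma)}$ is the $h$-transform of $Y^{(0)}$ with generator $g_\gamma^{-1}(\cL^{(0)}-\gamma)g_\gamma$. As in \cite{Y1}, we consider three cases, and we attach a number $\Lambda>0$ to each:
\begin{equation}\label{eq:cases}
\begin{aligned}
&\text{Case 1:}&&\beta=0,\ \gamma>0,&&\Lambda:=\gamma.\\
&\text{Case 2:}&&\beta>0,\ \gamma\ge0,&&\Lambda:=\gamma+\alpha\beta.\\
&\text{Case 3:}&&\beta<0,\ \gamma>0,&&\Lambda:=\gamma-\beta.
\end{aligned}
\end{equation}

\begin{Thm}\label{thm:kummer}
Let $X=Y^{(\gamma)}$ be as in \eqref{eq:cases}. Then $\lambda_0=\Lambda$. Let $\mu\in\cP(0,\infty)$ satisfy one of the following as $x\to\infty$, where $\ell$ is slowly varying:
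\begin{enumerate}
\item In Case 1, $\log\mu(x,\infty)\sim(\delta-2\sqrt\gamma)\sqrt x$ with $0<\delta<2\sqrt\gamma$. Put $\lambda=\gamma-\delta^2/4$.
\item In Case 2, $\mu(x,\infty)\sim x^{-\alpha-\gamma/\beta+\delta}\ell(x)$ with $0<\delta<\alpha+\gamma/\beta$. Put $\lambda=\beta(\alpha-\delta)+\gamma$.
\item In Case 3, $\mu(x,\infty)\sim x^{-1+\gamma/\beta+\delta}\ell(x)$ with $0<\delta<1-\gamma/\beta$. Put $\lambda=-\beta(1-\delta)+\gamma$.
\end{enumerate}
Then $0<\lambda<\lambda_0$, the measure $\nu_\lambda$ is a quasi-stationary distribution, and $\mu_t\to\nu_\lambda$ as $t\to\infty$.
\end{Thm}

\begin{Rem}
In \cite[Theorem 1.2]{Y1}, part (i) requires a density $\rho$ with $\log\rho(x)\sim(\delta-2\sqrt\gamma)\sqrt x$. This implies our condition, because $\log\int_x^\infty\e^{-c\sqrt y}dy\sim-c\sqrt x$ for $c>0$. Parts (ii) and (iii) are unchanged.
\end{Rem}

\subsection*{Previous studies}

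Convergence to non-minimal quasi-stationary distributions was proved by Mart\'{\i}nez, Picco and San Mart\'{\i}n \cite{MPS} for Brownian motion with a negative drift, and by Lladser and San Mart\'{\i}n \cite{LS} for the Ornstein--Uhlenbeck process. Lee and Ben-Ari \cite{LB} gave another proof for Brownian motion, which assumes only a tail condition as in (i).

The closest work is \cite{Y1}. There the reduction is a short compactness argument (see Remark \ref{rem:compact}), but its hypotheses have to be checked for each process. The proof for Kummer diffusions consequently uses the classification of quasi-stationary distributions, a Feller test at $\infty$ and a proof of first hitting uniqueness. It also uses the spectral representation of hitting densities, Bessel and confluent hypergeometric functions, a localization lemma for Laplace integrals, and the Tauberian theorems of Kohlbecker and Karamata. None of these is needed below. The gain in Theorem \ref{thm:general} is that the hypotheses disappear, while the gain in length is in Theorem \ref{thm:kummer}.

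First hitting uniqueness was studied by Rogers \cite{R}. Yamato and Yano \cite{YY} recovered the law of a birth-and-death process from finitely many derivatives of its hitting density. Our proof of Theorem \ref{thm:general} is in the same spirit, with finite differences of growing order in place of derivatives. It splits the Green operator into a rank-one part and a Volterra part. Such a splitting, with its factorial bound, was used by Yamato \cite{Y2} to show that (i) implies convergence of the iterated renewal transforms of $\mu$, which is a necessary condition for (iii). We approximate the semigroup by powers of an average, as in the probabilistic proof of Hille's exponential formula (see \cite{F}). To our knowledge, the implication (i) $\Rightarrow$ (iii) without a uniqueness hypothesis is new.

The law of $T_0$ for $Y^{(0)}$ is classical (see \cite{GY}). Our treatment of Cases 2 and 3 is the dominated convergence argument familiar from Breiman's lemma \cite{B}. In Case 1 we use the standard device of differentiating the asymptotics of a convex function.

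\subsection*{Outline of the paper}

Section \ref{sec:prelim} collects the standard facts we use, and Section \ref{sec:general} proves Theorem \ref{thm:general}. In Section \ref{sec:hitting} we write the hitting densities of all three cases in one formula. Theorem \ref{thm:kummer} is deduced from it in Section \ref{sec:kummer}.

\section{Preliminary}\label{sec:prelim}

\subsection{The Green operator}

The facts in this subsection are standard; see \cite[Chapter 4]{IM} and \cite[Chapter V]{RW}. With $s(0)=0$ we have
\begin{equation}\label{eq:escape}
\bP_x[T_0=\infty]=s(x)/s(b)\quad(0<x<b),
\end{equation}
so certain absorption means $s(b)=\infty$. Replacing $X$ by $s(X)$, we assume in Sections \ref{sec:prelim} and \ref{sec:general} that $s(x)=x$ and $b=\infty$. Integrals against $dm$ are taken over $(0,\infty)$.

The measure $m$ charges every open interval, and since $0$ is accessible,
\[
c(y):=\int z1_{\{z\le y\}}\,dm(z)<\infty\quad(y>0).
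\]
For $q>0$ the function $x\mapsto\bE_x[\e^{-qT_0}]$ is continuous. Put $P_tf(x):=\bE_x[f(X_t);T_0>t]$. The Green formula states that
\begin{equation}\label{eq:green}
Gf(x):=\int_0^\infty P_tf(x)\,dt=\int(x\wedge z)f(z)\,dm(z)
\end{equation}
for Borel $f$ with $f\ge0$ or $\int z|f(z)|\,dm(z)<\infty$. Finally, $\psi_{-\lambda}$ is the only solution of
\begin{equation}\label{eq:psi}
\psi(z)=z-\lambda\int(z-x)^+\psi(x)\,dm(x)\quad(z>0)
\end{equation}
such that $\psi(z)/z$ is bounded on bounded intervals.

\subsection{Quasi-stationary distributions}

The next fact is known (compare \cite[Section 2]{Y2}), and we include its proof.

\begin{Lem}\label{lem:fixed}
Let $\nu\in\cP(0,\infty)$ and $\lambda>0$. Then $\nu=\lambda\nu G$ if and only if $\nu=\nu_\lambda$. In that case $\nu P_t=\e^{-\lambda t}\nu$ for all $t\ge0$.
\end{Lem}

\begin{proof}
By \eqref{eq:green} we have $\nu G=U\,dm$, where
\[
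U(z)=\int(x\wedge z)\,\nu(dx)=z-\int(z-x)^+\nu(dx).
\]
If $\nu=\lambda U\,dm$, then $U$ solves \eqref{eq:psi} and $0\le U(z)\le z$, so $U=\psi_{-\lambda}$. If $\nu=\nu_\lambda$, the right-hand side above is $\psi_{-\lambda}(z)$ by \eqref{eq:psi}, so $\nu=\lambda U\,dm$. Finally, $\nu=\lambda\nu G$ gives $\nu P_tf=\lambda\int_t^\infty\nu P_uf\,du$ for bounded $f\ge0$, whence $\nu P_tf=\e^{-\lambda t}\nu(f)$.
\end{proof}

\subsection{Potter's bound}

Let $H:(0,\infty)\to(0,1]$ be non-increasing and regularly varying at $\infty$ with index $-p$, and let $q>p>0$. Then there are $C$ and $x_0$ such that
\begin{equation}\label{eq:potter}
H(wx)/H(x)\le C\max(1,w^{-q})\quad(w>0,\ x\ge x_0).
\end{equation}
For $wx\ge x_0$ this is Potter's bound \cite[Theorem 1.5.6]{BGT}. For $wx<x_0$ it follows from that case after enlarging $C$, since $H(wx)\le H(x_0)/H(x_0)$ and $x/x_0<1/w$.

\section{Convergence to quasi-stationary distributions}\label{sec:general}

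Fix $\mu$ and $\lambda$. Let $B$ be the space of bounded Borel functions on $(0,\infty)$, with the supremum norm. For $h>0$ define the commuting operators
\[
M_h:=\frac1h\int_0^hP_u\,du,\qquad D_h:=\frac{P_h-I}{h}.
\]
The Markov property gives
\begin{equation}\label{eq:markov}
\mu_t(P_uf)=\frac{\bP_\mu[T_0>t+u]}{\bP_\mu[T_0>t]}\,\mu_{t+u}(f)\quad(f\in B,\ t,u\ge0).
\end{equation}
Assume condition (i) of Theorem \ref{thm:general}, and set
\[
V:=\Big\{f\in B\ \Big|\ \pi(f):=\lim_{t\to\infty}\mu_t(f)\text{ exists}\Big\}.
\]
This is a closed subspace of $B$ containing the constants. By \eqref{eq:markov},
\begin{equation}\label{eq:invariant}
f\in V\iff P_uf\in V,\qquad\text{and then}\quad\pi(P_uf)=\e^{-\lambda u}\pi(f).
\end{equation}
Hence $D_h$ preserves $V$. By bounded convergence so does $M_h$, with $\pi(M_hf)=\frac1h\int_0^h\e^{-\lambda u}du\,\pi(f)$.

The following lemma is the main step. It rests on the observation that $Gf$ is constant to the right of the support of $f$, so that $G$ is a Volterra operator modulo constants.

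\begin{Lem}\label{lem:key}
Assume (i). If $f\in B$ vanishes on $(y,\infty)$ for some $y>0$, then $Gf\in V$.
\end{Lem}

\begin{proof}
Write $c=c(y)$, and write $\equiv$ for equality modulo $V$. Define
\[
Kf(x):=\int(z-x)^+f(z)\,dm(z).
\]
This function also vanishes on $(y,\infty)$. Since $(z-x)^+\le z1_{\{z>x\}}$,
\[
\|K^nf\|\le\|f\|\int_{z_1<\dots<z_n\le y}z_1\cdots z_n\,dm(z_1)\cdots dm(z_n)\le\frac{c^n}{n!}\|f\|.
\]
By \eqref{eq:green}, the function $Gf+Kf$ is constant. Thus $Gf\equiv-Kf$, and
\[
M_hf=-D_hGf\equiv D_hKf.
\]
The same holds with $K^jf$ in place of $f$. As $M_h$ and $D_h$ commute and preserve $V$, induction gives
\[
M_h^nGf\equiv-D_h^nK^{n+1}f\quad(n\ge0).
\]

Now take $h=6c/n$. Since $\|D_h\|\le2/h$ and $n^n\le\e^nn!$,
\[
\|D_h^nK^{n+1}f\|\le\Big(\frac{n}{3c}\Big)^n\frac{c^{n+1}}{(n+1)!}\|f\|\le c\Big(\frac{\e}{3}\Big)^n\|f\|\xrightarrow[n\to\infty]{}0.
\]
On the other hand $M_h^n=\bE[P_\sigma]$, where $\sigma$ is a sum of $n$ independent uniform variables on $[0,h]$. It has mean $3c$ and variance $3c^2/n$. From $P_uGf-P_vGf=\int_u^vP_wf\,dw$ we obtain
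\[
\|M_h^nGf-P_{3c}Gf\|\le\|f\|\,\bE|\sigma-3c|\xrightarrow[n\to\infty]{}0.
\]
So $P_{3c}Gf$ lies in the closed space $V$, and $Gf\in V$ by \eqref{eq:invariant}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Taking $f=1$ in \eqref{eq:markov} shows that (i) and (ii) are equivalent. If $\nu_\lambda$ is a probability measure, Lemma \ref{lem:fixed} gives the last assertion of the theorem. Hence (iii) implies $\bE_{\mu_t}[\e^{-qT_0}]\to\lambda/(\lambda+q)$ for all $q>0$, which is (ii).

Assume (i). For $z,\eps>0$ and $f=1_{(z,z+\eps)}/m(z,z+\eps)$, we have $|Gf(x)-x\wedge z|\le\eps$ for all $x$. By Lemma \ref{lem:key}, the function $x\mapsto x\wedge z$ belongs to $V$. These functions and the constants span a dense subspace of $C[0,\infty]$. Therefore $\mu_t$ converges to a probability measure $\nu$ on $[0,\infty]$.

It remains to identify $\nu$. Let $f\in C[0,\infty]$ satisfy $\int z|f(z)|\,dm(z)<\infty$, so that $Gf\in C[0,\infty]$. Applying $\pi$ to $M_1f=(I-P_1)Gf$ and cancelling $1-\e^{-\lambda}$, we get
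\begin{equation}\label{eq:limit}
\nu(f)=\lambda\nu(Gf)=\lambda\int fU\,dm,\qquad U(z):=\int_{[0,\infty]}(x\wedge z)\,\nu(dx).
\end{equation}
This applies to every $f$ with compact support in $[0,\infty)$. So $\nu=\lambda U\,dm$ on $[0,\infty)$, and in particular $\nu\{0\}=0$.

If $\nu\{\infty\}>0$, then $U(z)\ge\nu\{\infty\}z$ forces $\int z\,dm(z)<\infty$. We may then take $f=1$ in \eqref{eq:limit} and obtain $1=\nu[0,\infty)$, a contradiction. Thus $\nu\in\cP(0,\infty)$ and $\nu=\lambda\nu G$. Lemma \ref{lem:fixed} gives $\nu=\nu_\lambda$.
\end{proof}

\begin{Rem}\label{rem:compact}
Suppose one grants first hitting uniqueness, the existence of $\nu$ and a natural boundary at $b$, as in \cite[Section 3]{Y1}. Then the compactness argument given there can be shortened by using Laplace transforms. The functions $x\mapsto\bE_x[\e^{-qT_0}]$ belong to $C_0[0,b)$. So under (ii), every vague limit point $\nu'$ of $(\mu_t)$ satisfies $\bE_{\nu'}[\e^{-qT_0}]=\lambda/(\lambda+q)$. Letting $q\downarrow0$ shows that $\nu'$ has mass one, and uniqueness gives $\nu'=\nu$. We do not take this route, since it leaves the three assumptions to be verified.
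\end{Rem}

\section{Hitting densities of Kummer diffusions with negative drifts}\label{sec:hitting}

From now on $X=Y^{(\gamma)}$ is as in \eqref{eq:cases}, in its original scale. Put $\kappa:=|\beta|$ and
\[
r(t):=\frac{\kappa}{\e^{\kappa t}-1}\quad(\kappa>0),\qquad r(t):=\frac1t\quad(\kappa=0).
\]

\begin{Prop}\label{prop:density}
For $x>0$ we have $\bP_x[T_0<\infty]=1$, and $T_0$ has the density
\begin{equation}\label{eq:density}
f_x(t)=\frac{1}{Z(x)}\,\e^{-\Lambda t}\,(\kappa+r(t))^{\alpha+1}\,\e^{-xr(t)}\quad(t>0),
\end{equation}
where $Z(x)$ is the normalizing constant. The function $Z$ is decreasing, and as $x\to\infty$,
\begin{align}
\log Z(x)&\sim-2\sqrt{\gamma x}&&(\kappa=0),\label{eq:Z0}\\
Z(x)&\sim\kappa^{\alpha-a}\Gamma(a)\,x^{-a}&&(\kappa>0,\ a:=\Lambda/\kappa).\label{eq:Z1}
\end{align}
\end{Prop}

\begin{proof}
Let $\tau(t)=\int_0^t\e^{\beta v}dv$ and $F(w)=\Gamma(\alpha)^{-1}\int_0^wz^{\alpha-1}\e^{-z}dz$. Then $\tau'=1+\beta\tau$ and $wF''=(\alpha-1-w)F'$. Hence $u(t,x):=F(x/\tau(t))$ satisfies $\partial_tu=\cL^{(0)}u$ and $u(t,0)=0$. The process $Y^{(0)}$ does not explode, as its coefficients grow at most linearly. By It\^o's formula, $u(t-v,Y^{(0)}_v)$ $(0\le v<t)$ is a bounded martingale. As $v\uparrow t$, it tends to $1$ on $\{T_0>t\}$ and to $0$ on $\{T_0<t\}$. Since $u$ is continuous in $t$, it follows that
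\[
\bP^{(0)}_x[T_0>t]=F(x/\tau(t)).
\]

In Case 2 we have $\tau(\infty)=\infty$, so $T_0$ is finite under $\bP_x^{(0)}$. In the other cases $\gamma>0$. Thus in all cases the $h$-transform is the law
\[
\bP_x=g_\gamma(x)^{-1}\e^{-\gamma T_0}1_{\{T_0<\infty\}}\cdot\bP^{(0)}_x.
\]
Under it $T_0$ is finite, with density proportional to $\e^{-\gamma t}\tau'\tau^{-\alpha-1}\e^{-x/\tau}$. Note that $\kappa+r=\e^{\kappa t}r$. If $\beta\ge0$, then $1/\tau=r$ and $\tau'=\e^{\kappa t}$. If $\beta<0$, then $1/\tau=\kappa+r$ and $\tau'=\e^{-\kappa t}$. Either way we obtain \eqref{eq:density}, from which it is clear that $Z$ decreases.

Let $\kappa=0$, so that $Z(x)=\int_0^\infty t^{-\alpha-1}\e^{-\gamma t-x/t}dt$. For $x\ge1$ and $0<\eps<1$,
\[
\gamma t+x/t\ge2(1-\eps)\sqrt{\gamma x}+\eps(\gamma t+1/t),
\]
which gives the upper bound in \eqref{eq:Z0}. For the lower bound, integrate only over $\sqrt{x/\gamma}\le t\le\sqrt{x/\gamma}+1$, where $\gamma t+x/t\le2\sqrt{\gamma x}+\gamma$.

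Let $\kappa>0$. We have $\e^{-\kappa t}=r/(\kappa+r)$ and $r'=-r(\kappa+r)$, so the substitution $w=xr(t)$ gives
\[
Z(x)=x^{-a}\int_0^\infty w^{a-1}(\kappa+w/x)^{\alpha-a}\e^{-w}dw.
\]
Dominated convergence yields \eqref{eq:Z1}.
\end{proof}

The next proposition serves only to identify $\Lambda$. It is not used in the proof of convergence.

\begin{Prop}\label{prop:bottom}
The spectral bottom of $Y^{(\gamma)}$ is $\Lambda$.
\end{Prop}

\begin{proof}
The speed measures are $dm^{(0)}=x^{-\alpha}\e^{-\beta x}dx$ and $dm^{(\gamma)}=g_\gamma^2\,dm^{(0)}$. Multiplication by $g_\gamma$ is a unitary map from $L^2(dm^{(\gamma)})$ to $L^2(dm^{(0)})$ which carries $P_t^{(\gamma)}$ to $\e^{-\gamma t}P_t^{(0)}$. So we must show that the spectral bottom of $-\cL^{(0)}$ is $\Lambda-\gamma$.

If $\beta=0$, dilations of $(0,\infty)$ multiply $\cL^{(0)}$ by arbitrary positive constants, so the bottom is $0$. Otherwise, let $\varphi(x)=x^\alpha$ for $\beta>0$ and $\varphi(x)=x^\alpha\e^{\beta x}$ for $\beta<0$. Then $\varphi$ is positive, vanishes at $0$, lies in $L^2(dm^{(0)})$, and satisfies $-\cL^{(0)}\varphi=(\Lambda-\gamma)\varphi$. A positive Dirichlet eigenfunction of a Sturm--Liouville operator belongs to the bottom of its spectrum.
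\end{proof}

\section{Convergence to non-minimal quasi-stationary distributions for Kummer diffusions}\label{sec:kummer}

\begin{proof}[Proof of Theorem \ref{thm:kummer}]
Proposition \ref{prop:bottom} gives $\lambda_0=\Lambda$, and the restrictions on $\delta$ say that $0<\lambda<\Lambda$. By \eqref{eq:density}, the density of $T_0$ under $\bP_\mu$ is
\[
f_\mu(t)=\e^{-\Lambda t}(\kappa+r(t))^{\alpha+1}L(r(t)),\qquad L(r):=\int\e^{-rx}\,\frac{\mu(dx)}{Z(x)}.
\]
Here $L(r)<\infty$ for $r>0$, because $1/Z$ is increasing and grows subexponentially. It suffices to prove
\begin{equation}\label{eq:goal}
\frac{L(r(t+u))}{L(r(t))}\xrightarrow[t\to\infty]{}\e^{(\Lambda-\lambda)u}\quad(u>0).
\end{equation}
Indeed, $(\kappa+r(t+u))/(\kappa+r(t))\to1$, so \eqref{eq:goal} gives $f_\mu(t+u)\sim\e^{-\lambda u}f_\mu(t)$. Integrating over $(t,\infty)$ yields condition (i) of Theorem \ref{thm:general}, and that theorem gives the remaining assertions.

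\medskip
\emph{Case 1.} Put $\theta:=\delta^2/4=\Lambda-\lambda$ and $\Phi:=\log L$. We first show that
\begin{equation}\label{eq:log}
\Phi(r)\sim\theta/r\quad(r\downarrow0).
\end{equation}
The tail condition makes $\e^{\eta\sqrt x}$ integrable under $\mu$ for every $\eta<2\sqrt\gamma-\delta$. So by \eqref{eq:Z0}, for every $\delta'>\delta$ we have $C:=\int\e^{-\delta'\sqrt x}Z(x)^{-1}\mu(dx)<\infty$. Since $\delta'\sqrt x-rx\le\delta'^2/(4r)$, it follows that $L(r)\le C\e^{\delta'^2/(4r)}$.

For the lower bound, fix $k>1$ and take $x=\theta/r^2$. The tail condition gives $\mu(x,kx]\sim\mu(x,\infty)$. Therefore
\[
L(r)\ge\e^{-krx}\,\frac{\mu(x,kx]}{Z(x)}=\exp\big((\delta+o(1))\sqrt x-krx\big)=\exp\big((2-k+o(1))\theta/r\big).
\]
Letting $\delta'\downarrow\delta$ and $k\downarrow1$ proves \eqref{eq:log}.

The function $\Phi$ is smooth, and it is convex by H\"older's inequality. Hence for $k>1$,
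\[
\frac{\Phi(r)-\Phi(r/k)}{r-r/k}\le\Phi'(r)\le\frac{\Phi(kr)-\Phi(r)}{kr-r}.
\]
After multiplication by $r^2$, the outer terms tend to $-k\theta$ and $-\theta/k$ as $r\downarrow0$, by \eqref{eq:log}. Thus $r^2\Phi'(r)\to-\theta$, that is, $\frac{d}{dt}\Phi(1/t)\to\theta$ as $t\to\infty$. Integration over $[t,t+u]$ gives \eqref{eq:goal}.

\medskip
\emph{Cases 2 and 3.} In both cases $H(x):=\mu(x,\infty)\sim x^{-p}\ell(x)$, where $p:=a-\delta\in(0,a)$, and $\Lambda-\lambda=\kappa\delta$. Let $\phi(w)=w^a\e^{-w}$. By Fubini's theorem and dominated convergence,
\[
\frac{1}{H(1/r)}\int\phi(rx)\,\mu(dx)=\int_0^\infty\phi'(w)\frac{H(w/r)}{H(1/r)}\,dw\xrightarrow[r\downarrow0]{}\int_0^\infty\phi'(w)w^{-p}dw=p\,\Gamma(\delta).
\]
The domination comes from \eqref{eq:potter} with $p<q<a$. In other words,
\[
\int x^a\e^{-rx}\mu(dx)\sim p\,\Gamma(\delta)\,r^{-\delta}\ell(1/r)\quad(r\downarrow0).
\]
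The right-hand side diverges, so any bounded range of $x$ contributes negligibly both to this integral and to $L(r)$. By \eqref{eq:Z1}, we conclude that $L(r)\sim C'r^{-\delta}\ell(1/r)$ for some $C'>0$. Since $L$ is monotone and $r(t+u)/r(t)\to\e^{-\kappa u}$, the ratio in \eqref{eq:goal} tends to $\e^{\kappa\delta u}$, as required.
\end{proof}

\end{document}
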